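# Separation in wireline networks with memory: an exact criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jalali and Effros, and independently Tian, Chen, Diggavi and Shamai, proved that a network of discrete memoryless channels achieves the same expected distortions for i.i.d. sources as the network of bit pipes with the same capacities. We treat arbitrary causal links, arbitrary stationary sources and standard Borel alphabets. We also allow demands such as computing a function with vanishing block error. Each link is at least as good as a pipe of its capacity $C$. It is no better than a pipe of rate $I_g$, its maximal directed information rate when feedback is delayed by the length $g$ of the shortest directed cycle through the link. For stationary finite-alphabet links with finite input memory, both rates are optimal on every edge of every graph. Such a link is therefore equivalent to a bit pipe of rate $R>0$ exactly when $R=C=I_g$.

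## 1. Introduction

A wireline network consists of independent point-to-point links. *Separation holds* if replacing every link by a noiseless bit pipe of the same capacity leaves the achievable performance unchanged.

### Previous results

- Koetter, Effros and Médard [1] proved separation for independent messages and memoryless links. Xiang and Kim [5] gave a simpler proof. Kosut and Kliewer [6] treated compound and arbitrarily varying links.
- Jalali and Effros [2, Theorem 2] and Tian, Chen, Diggavi and Shamai [3, Theorem 1] proved separation on any graph for dependent i.i.d. finite-alphabet sources, discrete memoryless channels (DMCs) and expected distortion. The paper [2] also treats white Gaussian links, and lossless reproduction of a source that has positive conditional entropy given the other sources.
- Han [4] allowed stationary ergodic sources and finite-alphabet links with memory that have the strong converse property. His graph is acyclic, and every sink must reproduce all sources losslessly.

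I know of no separation theorem for general demands on links with memory. Nor do I know of one for computing functions with vanishing block error on graphs with cycles.

### What is new

1. **Memory.** Theorem 1 bounds any network of causal links between two bit-pipe networks, for every stationary source, ergodic or not. The bounds coincide for all memoryless links of finite capacity and for many links with memory (Corollary 2). This contains [2, Theorem 2].
2. **An exact criterion.** Theorem 3 shows that neither bound can be improved for stationary finite-alphabet links with finite input memory. The graph enters only through the length of the shortest cycle containing the link.
3. **Block-error demands.** The results cover lossless computation of arbitrary functions of the sources. To my knowledge this is new even for DMCs and i.i.d. sources. A function of the sources has zero conditional entropy given them, so the lossless result of [2] does not apply to it.

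### Method

The proofs in [1–3] fix a code, run $N$ independent copies of it, and let $N\to\infty$. This fails here for three reasons. Consecutive source blocks are dependent. A link with memory can deliver information in bursts, while a pipe cannot save unused capacity. Finally, letting $N\to\infty$ destroys a block-error guarantee.

We keep the idea of parallel copies, but bound $N$ *independently of the code*. One direction uses tree codes [11] and the rewinding scheme of Rajagopalan and Schulman [12, 13], analysed here at rate close to one. The other uses the Poisson representation of Li and El Gamal [7], Kemperman's theorem [8], and random delays as in job-shop scheduling [9, 10]. The counterexamples use logarithmic loss [18].

## 2. Model and results

Logarithms are to base 2. All alphabets are standard Borel and all maps are measurable. Let $G=(V,E)$ be a finite directed graph without loops, and let $m=|E|\ge1$. Let $g(e)$ be the length of the shortest directed cycle through $e$, with $g(e)=\infty$ if there is none.

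### Links

A *link* $W$ is a sequence of kernels $W_t(dy_t\mid x^t,y^{t-1})$, $t\ge1$. It has a cost function $c\ge0$, a budget $\Gamma>0$, and an idle input $x_0$ with $c(x_0)=0$. An input $x^n$ is *admissible* if $\sum_t c(x_t)\le n\Gamma$. The unconstrained case is $c=0$.

A network $\mathcal N$ has a link $W_e$ on each edge. We realize it by writing $Y_{e,t}$ as a function of $X_e^t$, $Y_e^{t-1}$ and a uniform noise variable. These noise variables are independent of each other and of the source.

Call a rate $R$ *sustainable* on $W$ if the following holds for every $\gamma>0$ and all large $k$. There are block codes with admissible codewords, one for each consecutive block of $k$ uses, each carrying $\lfloor kR\rfloor$ bits. When the messages are independent and uniform, each is decoded at the end of its block with error probability at most $\gamma$. The *capacity* $C(W)$ is the supremum of the sustainable rates. It is the usual capacity for the standard channels considered below.

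A *$g$-strategy* $s$ of length $n$ chooses $x_t=s_t(y^{t-g})$ and produces an admissible input for every $y^n$. Here $y^i$ is empty for $i\le0$, so an $\infty$-strategy is a fixed input word. Let $P_s$ be the resulting law of $Y^n$. Define

$$
I_g^{(n)}(W)=\sup_S I(S;Y^n),\qquad I_g(W)=\limsup_{n\to\infty}\frac1n I_g^{(n)}(W),
$$

where $S$ ranges over finitely supported random $g$-strategies.

The quantity $I(S;Y^n)$ equals Massey's directed information $\sum_t I(X^t;Y_t\mid Y^{t-1})$. Thus $I_g$ is the standard multiletter expression for capacity with feedback delayed by $g$; see [14] for a coding theorem when $g=1$. Fano's inequality and the definitions give

$$C\le I_\infty\le\dots\le I_2\le I_1 .$$

### Sources, demands and codes

The source is any stationary process $U_i=(U_i^{(v)})_{v\in V}$, $i\ge1$. Node $v$ observes the component $U^{(v)}$.

There is a finite nonempty set $\mathcal J$ of *demands*. Demand $j$ has a node, a reproduction alphabet, and a distortion measure $d_j(u,\hat u)$ that may depend on the whole source vector $u$. We assume that

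$$0\le d_j(u,\hat u)\le h(u),\qquad \bar h:=\mathbb E\,h(U_1)<\infty$$

for some function $h$. Each demand is declared to be either a *mean* demand or a *block* demand.

An $(L,n)$ *code* is deterministic. At each time $t\le n$, each node computes its link inputs from its $L$ source letters and the link outputs it received before time $t$. The input words must be admissible whatever the node observes. After time $n$, the node of demand $j$ outputs $\hat U_j^L$. Put

$$\bar d_j=\frac1L\sum_{i=1}^L d_j(U_i,\hat U_{j,i}).$$

Fix $\kappa>0$ and $D=(D_j)_{j\in\mathcal J}$. A code is *$\epsilon$-good* if $L\ge1/\epsilon$, $L/n\ge\kappa-\epsilon$, and

- $\mathbb E\,\bar d_j\le D_j+\epsilon$ for each mean demand;
- $\mathbb P(\bar d_j>D_j)\le\epsilon$ for each block demand.

Let $\mathcal D(\kappa,\mathcal N)$ be the set of $D$ for which $\epsilon$-good codes exist for every $\epsilon>0$. A block demand with $D_j=0$ and $d_j=\mathbf 1\{\hat u\ne f(u)\}$ asks for $f(U_1),\dots,f(U_L)$ with vanishing block error.

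### Bit pipes

For finite rates $R=(R_e)$, let $\mathcal B(R)$ be the bit-pipe network on $G$. Following [3], a code for it has $r$ rounds. It also has an integer *slot length* $\Lambda$, and it takes time $n=r\Lambda$. In each round, edge $e$ carries $\lfloor\Lambda R_e\rfloor$ bits. These are computed from the sender's source block and the bits it received in earlier rounds. The region $\mathcal D(\kappa,\mathcal B(R))$ is defined as above.

A pipe can instead be modelled as a *noiseless link* that delivers $\lfloor tR_e\rfloor-\lfloor(t-1)R_e\rfloor$ bits at time $t$. This link has $C=I_g=R_e$, so Theorem 1 shows that the two conventions agree. An edge of rate zero is regarded as deleted.

### Results

**Theorem 1.** For every network $\mathcal N$, stationary source, set of demands and $\kappa>0$:

**(a)** If $0\le R_e\le C(W_e)$ for all $e$, then $\mathcal D(\kappa,\mathcal B(R))\subseteq\mathcal D(\kappa,\mathcal N)$.

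**(b)** If $R_e>0$ and $R_e\ge I_{g(e)}(W_e)$ for all $e$, then $\mathcal D(\kappa,\mathcal N)\subseteq\mathcal D(\kappa,\mathcal B(R))$.

In (b), $R_e=0$ is also allowed for a link whose kernels do not depend on its inputs.

**Corollary 2.** Separation holds for every stationary source, all demands and every $\kappa$, provided each link is of one of these types:

1. a stationary memoryless link of finite capacity, with arbitrary alphabets and cost;
2. an additive-noise link on a finite abelian group with stationary ergodic noise, such as a Gilbert–Elliott link;
3. a finite-alphabet erasure link with a stationary ergodic erasure pattern;
4. an indecomposable finite-state link of positive capacity that lies on no directed cycle.

Call $W$ a *sliding-window link* if its input and output alphabets are finite, $c=0$, and

$$Y_t=f(X_{t-\lambda},\dots,X_t,Z_t).$$

Here $\lambda$ is finite and $X_t=x_0$ for $t\le0$. The noise $Z$ is any stationary process, independent of the source and of the other links. This class includes DMCs, finite-alphabet intersymbol-interference channels, and channels driven by a stationary hidden Markov state.

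Fix a graph $G$ and an edge $e$. An *environment* consists of nonnegative rates for the other edges, a source, demands and $\kappa$. Let $\mathcal D_W$ be the region with $W$ on $e$ and noiseless links of the given rates elsewhere. Let $\mathcal D_R$ be the region of the bit-pipe network with rate $R$ on $e$ and the given rates elsewhere.

**Theorem 3.** Let $W$ be a sliding-window link, let $e$ be any edge of any graph, and let $R>0$.

**(a)** $\mathcal D_R\subseteq\mathcal D_W$ in every environment if and only if $R\le C(W)$.

**(b)** $\mathcal D_W\subseteq\mathcal D_R$ in every environment if and only if $R\ge I_{g(e)}(W)$.

Hence $W$ on $e$ is equivalent to a pipe of rate $R$ if and only if $R=C(W)=I_{g(e)}(W)$. When the inclusion in (b) fails, it fails for a single finite-alphabet i.i.d. source with a single mean demand.

We will use one elementary bound in both halves of Theorem 1. Put

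$$\rho(x)=\inf_{a>0}\{ax+\mathbb E(h(U_1)-a)^+\}.$$

Then $\rho(x)\to0$ as $x\to0$. By stationarity, for every code and every event $A$ with $\mathbb P(A)\le x$,

$$\mathbb E[\bar d_j\mathbf 1_A]\le\rho(x).\tag{1}$$

## 3. Proof of Theorem 1(a)

The following is Schulman's convolutional construction of tree codes [11].

**Lemma 4.** Let $0<\theta<1$, and let $a,b$ be positive integers with $(1-\theta)b\ge a+3$. For every finite length there is a causal map from sequences over $\mathbb F_2^a$ to sequences over $\mathbb F_2^b$ with the following property. If two inputs first differ at position $i$, then for every $t\ge i$ their images differ in at least $\theta(t-i+1)$ of the positions $i,\dots,t$.

*Proof.* Set $z_t=\sum_{i\le t}G_{t-i}x_i$, where the $G_i$ are independent uniform $b\times a$ binary matrices. By linearity and shift invariance, it suffices that $z^j$ has at least $\theta j$ nonzero entries whenever $x_1\ne0$.

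For a fixed such $x^j$, the word $z^j$ is uniform, because $z_t$ contains the fresh uniform term $G_{t-1}x_1$. It therefore has too few nonzero entries with probability at most $2^j2^{-b(1-\theta)j}$. A union bound over $x^j$ and $j$ gives total probability at most $\sum_{j\ge1}4^{-j}<1$. ∎

**Proposition 5.** Suppose $R_e\le C(W_e)$ for all $e$, and let $0<\delta<1$. There is an integer $\Lambda_0$ with the following property. Every code for $\mathcal B(R)$ with slot length $\Lambda\ge\Lambda_0$ and any number $r$ of rounds can be simulated by a code for $\mathcal N$ in time at most $(1+\delta)^4r\Lambda$. The outputs of the two codes agree with probability at least $1-\delta$.

*Proof.* Leave the edges with $R_e=0$ idle and ignore them. Put

$$
\theta=\frac{\delta}{1+\delta},\qquad \gamma=\frac{\theta\delta^2}{16m},\qquad r'=\lfloor(1+\delta)r\rfloor,\qquad k=\lfloor(1+\delta)^3\Lambda\rfloor .
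$$

The simulation has $r'$ steps, each consisting of $k$ channel uses.

**Transmission.** In each step, edge $e$ carries a *command* of $a_e=\lfloor\Lambda R_e\rfloor+1$ bits. The first bit selects either "append the remaining bits to the list" or "delete the last entry of the list". Deleting from an empty list has no effect. Encode the commands by Lemma 4 into symbols of $b_e=\lceil(1+\delta)(a_e+3)\rceil$ bits.

Choose sustainable rates $R_e'>R_e/(1+\delta)$. Choose $\Lambda_0$ so that, for all $\Lambda\ge\Lambda_0$, we have $b_e\le\lfloor kR_e'\rfloor$ and the length-$k$ block codes of rate $R'_e$ and error $\gamma$ exist. Pad each symbol to $\lfloor kR_e'\rfloor$ bits, add a fresh shared uniform key modulo 2, and send the result with the block code.

Each symbol is a function of the source, the link noise and the earlier keys. So the masked messages are independent, uniform, and independent of the link noise. Each symbol is therefore corrupted with probability at most $\gamma$. The total number $\nu$ of corrupted symbols satisfies $\mathbb E\nu\le 2\gamma mr$, and Markov's inequality gives

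$$\mathbb P(\nu>\theta\delta r/8)\le\delta.\tag{2}$$

**Decoding.** After each step, the receiver of each edge decodes the entire command sequence so far by minimum Hamming distance. Suppose the sequence decoded after step $t$ is first wrong at position $i$. By Lemma 4 and the triangle inequality, the interval $[i,t]$ contains at least $\theta(t-i+1)/2$ corrupted symbols on that edge.

On each edge, take this interval for the last step with a wrong decoding. Then take the interval for the last such step before that interval, and so on. These intervals are disjoint and cover all steps with a wrong decoding. With $\beta=\lfloor2\nu/\theta\rfloor$, we obtain two facts:

- There are at most $\beta$ steps after which some receiver decodes wrongly.
- Each final decoded sequence is correct except possibly in its last $\beta$ commands.

**The protocol.** Extend the pipe code by all-zero messages after round $r$. Node $v$ keeps a list, initially empty. Its $i$th entry is the node's proposed tuple of outgoing messages for round $i$. Let $\ell_v$ be the length of this list. From the decoded commands, $v$ also reconstructs a list for each incoming edge.

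At each step, $v$ tests two conditions:

1. Every incoming list has at least $\ell_v$ entries.
2. Every entry of its own list is what the pipe code prescribes, given its source block and the earlier entries of the incoming lists.

If both hold, $v$ appends the prescribed entry number $\ell_v+1$. Otherwise it deletes its last entry. It sends the corresponding command on each outgoing edge. The test always passes when $\ell_v=0$.

**Progress.** Let $c_v$ be the length of the longest prefix of the list of $v$ that agrees with the noiseless execution. Put

$$\phi_v=2c_v-\ell_v\le c_v,\qquad \Phi=\min_v\phi_v .$$

Every step changes every $\phi_v$ by exactly $+1$ or $-1$. Hence all the $\phi_v$ have the same parity.

Consider a step that starts with all command sequences correctly decoded. We claim that $\Phi$ increases. A node with $\phi_v>\Phi$ has $\phi_v\ge\Phi+2$, so it ends the step with value at least $\Phi+1$. For a node with $\phi_v=\Phi$ there are two cases.

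- *Case $c_v=\ell_v$.* Every in-neighbour $u$ has $c_u\ge\phi_u\ge\Phi=\ell_v$. So the test passes, and $v$ appends a correct entry.
- *Case $c_v<\ell_v$.* Suppose the test passes. Entry $c_v+1$ is wrong, although it is prescribed by the first $c_v$ incoming entries. So some in-neighbour $u$ has $c_u<c_v$. Condition 1 gives $\ell_u\ge\ell_v$. Then $\phi_u<\phi_v$, a contradiction. Hence $v$ deletes its last entry.

In both cases $\phi_v$ increases, which proves the claim. It follows that $\Phi\ge i-2\beta$ after step $i$.

**Conclusion.** Suppose $\nu\le\theta\delta r/8$. Then $4\beta\le\lfloor\delta r\rfloor=r'-r$. The first $r'-\beta$ commands in each final decoded sequence are correct. They produce a list with a correct prefix of length at least $r'-3\beta$. The remaining commands delete at most $\beta$ entries.

Thus every receiver ends with the correct first $r$ messages and can apply the original decoder. By (2), this happens with probability at least $1-\delta$. Fix values of the keys for which this bound still holds. ∎

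Now let $D\in\mathcal D(\kappa,\mathcal B(R))$, and take a $(\delta/\Lambda_0)$-good pipe code. Run $\Lambda_0$ copies of it in parallel on consecutive source blocks. This multiplies the slot length by $\Lambda_0$. By stationarity the mean distortions are unchanged, and each block demand fails with probability at most $\delta$.

Apply Proposition 5 and (1). The resulting code for $\mathcal N$ has source length at least $1/\delta$ and rate at least $(\kappa-\delta)/(1+\delta)^4$. Its mean distortions are at most $D_j+\delta+\rho(\delta)$, and each block demand fails with probability at most $2\delta$. Letting $\delta\to0$ proves Theorem 1(a). ∎

## 4. Proof of Theorem 1(b)

### 4.1 Two lemmas

Write $\mathrm{KL}$ for relative entropy. We use the following theorem of Kemperman [8].

> Let $\{P_s\}$ be any family of probability measures on a measurable space. Suppose $I(S;Y)\le A<\infty$ for every finitely supported $S$, where $Y\sim P_s$ given $S=s$. Then there is a probability measure $Q$ with $\mathrm{KL}(P_s\|Q)\le A$ for every $s$.

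Fix $n$ such that every $I_{g(e)}^{(n)}(W_e)$ is finite. For each edge $e$, let $Q_e$ be Kemperman's measure for the family of $g(e)$-strategies. Disintegrate it into kernels $Q_{e,t}(dy_t\mid y^{t-1})$.

**Lemma 6.** For every $(L,n)$ code, every fixed source block and every edge $e$,

$$
\sum_{t=1}^n\mathbb E\,\mathrm{KL}\big(W_{e,t}(\cdot\mid X_e^t,Y_e^{t-1})\,\big\|\,Q_{e,t}(\cdot\mid Y_e^{t-1})\big)\le I_{g(e)}^{(n)}(W_e).
$$

*Proof.* Let $e=(a,b)$. Fix the noise of all other links, and feed $b$ an arbitrary sequence $y^n$ in place of the output of $e$.

Each hop takes one time step. By induction on $t$, what node $v$ has received by time $t$ depends on $y^n$ only through $y^{t-\operatorname{dist}(b,v)}$, where dist is directed distance. Since $g(e)=1+\operatorname{dist}(b,a)$, the input $X_{e,t}$ depends only on $y^{t-g(e)}$.

The rest of the network thus acts on $e$ as a $g(e)$-strategy $s$. Conditionally on the fixed noise, the chain rule shows that the sum equals $\mathrm{KL}(P_s\|Q_e)$. This is at most $I_{g(e)}^{(n)}(W_e)$. Average over the fixed noise. ∎

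**Lemma 7** (Li and El Gamal [7]). For every $\delta>0$ there is a constant $c_\delta>0$ with the following property. Suppose a sender knows $P$ and $Q$, a receiver knows $Q$, and $P\ll Q$. Using shared randomness and one prefix-free message, both can obtain the same sample with law exactly $P$. The expected message length is at most $(1+\delta)\mathrm{KL}(P\|Q)+c_\delta$.

*Proof.* From the shared randomness, generate a Poisson process $(\bar Y_i,\sigma_i)$ with intensity $Q\otimes d\sigma$, where $0<\sigma_1<\sigma_2<\cdots$. Let $f=dP/dQ$. The sender transmits the index $J$ that minimizes $\sigma_i/f(\bar Y_i)$.

The points $(\bar Y_i,\sigma_i/f(\bar Y_i))$ with $f(\bar Y_i)>0$ form a Poisson process with intensity $P\otimes d\sigma$. So $\bar Y_J\sim P$, and the minimum $\Theta$ is an independent exponential variable of mean 1.

Given $(\bar Y_J,\Theta)$, the other original points form a Poisson process with intensity $Q\otimes d\sigma$ restricted to $\{\sigma>\Theta f(y)\}$. The number $J-1$ counts those with $\sigma<\Theta f(\bar Y_J)$. Hence $\mathbb E[J\mid\bar Y_J]\le1+f(\bar Y_J)$. Applying Jensen's inequality twice,

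$$\mathbb E\log J\le\mathbb E_P\log f+\mathbb E_P\log(1+1/f)\le\mathrm{KL}(P\|Q)+1.$$

By Kraft's inequality, the positive integers have a prefix-free code with lengths at most $(1+\delta)\log J+O_\delta(1)$. ∎

On standard Borel spaces, the samples can be generated from uniform variables measurably in $Q$, and densities of kernels have jointly measurable versions. So the shared randomness can be drawn before $P$ and $Q$ are known. Whenever $J$ is undefined, set $J=1$.

### 4.2 Constants

Assume for now that every $R_e>0$. Let $D\in\mathcal D(\kappa,\mathcal N)$ and $0<\delta<\min(1,\kappa)$. Choose positive integers in the following order. None of them depends on a code.

1. $\mu\ge m^2/\delta^4$.
2. $M_0\ge\max\{\mu,\ |\mathcal J|\bar h^2/\delta^2\}$.
3. $M_1$ such that $\sum_{M=M_0}^{M_1}1/M\ge\mu m/\delta^2$.
4. $\Lambda$ such that $B_e:=\lfloor\Lambda R_e\rfloor-\lceil\log(M_1+2)\rceil\ge\Lambda R_e/(1+\delta)$ for all $e$.
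5. $K\ge\Lambda(c_\delta+1)/\delta$.
6. $n_0$ such that $I_{g(e)}^{(n)}(W_e)\le(1+\delta)nR_e$ for all $e$ and all $n\ge n_0$.

Now take an $\eta$-good $(L,n)$ code for $\mathcal N$, where

$$\eta\le\min\Big\{\frac{\delta}{KM_1|\mathcal J|},\ \frac1{\kappa n_0}\Big\}.$$

Since $L\ge\kappa n_0$, we may append idle inputs and assume $n\ge n_0$. Put

$$w=(1+\delta)^4Kn/\Lambda\ \ge\ 1/\delta .$$

We will simulate $N=KM$ runs of this code on consecutive source blocks, for a suitable $M\in[M_0,M_1]$. The runs form $M$ *groups* of $K$ consecutive runs. Group $i$ has its own independent shared randomness $\omega_i$, which is removed in Step 5.

### 4.3 The simulation

**Step 1: simulate one group exactly.** For each time $t$ and edge $e$, apply Lemma 7, with fresh randomness, to

$$
P=\bigotimes_{k=1}^K W_{e,t}(\cdot\mid x_{e,k}^t,y_{e,k}^{t-1}),\qquad Q=\bigotimes_{k=1}^K Q_{e,t}(\cdot\mid y_{e,k}^{t-1}),
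$$

where $k$ indexes the runs. Both ends of $e$ know its earlier simulated outputs. So both know $Q$, and the sender knows $P$.

By induction on $t$, the simulated runs have, given the source, exactly the law of $K$ independent executions on $\mathcal N$. At each stage, Lemma 6 ensures that $P\ll Q$ almost surely.

Relative entropy is additive over products. So, for every source realization, the $n$ messages on $e$ have expected total length at most $(1+\delta)^2KnR_e+nc_\delta$.

Cut each message into *packets* of $B_e$ bits, padding the last one. The receiver can recognize the last packet because the messages are prefix-free. Let $p_{e,t}$ be the number of packets in the time-$t$ message. Choices 4 and 5 give

$$
\mathbb E\Big[\sum_t p_{e,t}\,\Big|\,U\Big]\le(1+\delta)^3\frac{Kn}{\Lambda}+n(c_\delta+1)\le w.\tag{3}
$$

**Step 2: give each group a clock.** Imagine the group running alone, with each edge carrying at most one packet per *tick*. A node computes its time-$t$ messages as soon as it has received all its messages for earlier times. Packets wait in first-in, first-out queues.

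By induction on $t$, all messages for times up to $t$ have arrived by tick $\sum_{t'\le t}\max_e p_{e,t'}$. The finishing tick $F$ therefore satisfies

$$F\le\sum_{e,t}p_{e,t},\qquad \mathbb EF\le mw.\tag{4}$$

Let $a_e^{(i)}(\tau)\in\{0,1\}$ indicate that group $i$ sends a packet on $e$ at its own tick $\tau$. It is zero for $\tau\le0$. These indicators and the finishing tick $F_i$ depend only on the source and $\omega_i$. By stationarity, all the $F_i$ have the same law as $F$.

**Step 3: choose the number of groups.** Let $\xi=\mu F/(\delta w)$. By (4),

$$\sum_{M\ge1}\mathbb P(\xi>M)\le\mathbb E\xi\le\mu m/\delta .$$

By choice 3, some $M\in[M_0,M_1]$ satisfies $\mathbb P(\xi>M)\le\delta/M$. Fix this $M$, and put

$$T=\lceil Mw/\mu\rceil,\qquad T'=\lfloor(1+\delta)T\rfloor .$$

Since $Mw/\mu\ge1/\delta$, we have $T\le(1+\delta)Mw/\mu$. A union bound gives

$$\mathbb P\Big(\max_{i\le M}F_i>\delta T\Big)\le\delta.\tag{5}$$

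**Step 4: interleave the groups.** Draw shared delays $\Delta_1,\dots,\Delta_M$, independent and uniform on $\{0,\dots,T-1\}$. At *global tick* $\tau$, group $i$ executes its own tick $\tau-\Delta_i$. Outside the event in (5), all groups finish by global tick $T'$.

The number of packets on $e$ at global tick $\tau$ is

$$A_{e,\tau}=\sum_{i=1}^M a_e^{(i)}(\tau-\Delta_i).$$

Given the source, the summands are independent Bernoulli variables. By (3), each has conditional mean at most $w/T$. So the conditional mean and variance of $A_{e,\tau}$ are both at most $\mu$. Hence $\mathbb E(A_{e,\tau}-\mu)^+\le\sqrt\mu$. Since $m\sqrt\mu\le\delta^2\mu$, Markov's inequality gives

$$\mathbb P\Big(\sum_{\tau\le T'}\sum_e(A_{e,\tau}-\mu)^+>\delta\mu T'\Big)\le\delta.\tag{6}$$

We implement this schedule on $\mathcal B(R)$ with slot length $\Lambda$, using only local information. By choice 4, one round on an edge can carry any one of three items: a packet labelled with its group, an end-of-tick marker, or a blank.

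A node processes global tick $\tau$ once it has received the markers of all earlier ticks on all its incoming edges. On each outgoing edge $e$, it then queues the $A_{e,\tau}$ packets followed by a marker. Each round transmits the first queued item, or a blank if the queue is empty.

By the induction used in Step 2, the first $T'$ global ticks are completed within $\sum_{\tau\le T'}(1+\max_eA_{e,\tau})$ rounds. Outside the event in (6), this is at most

$$
T'(1+\mu+\delta\mu)\le(1+2\delta)\mu T'\le(1+\delta)^4Mw=(1+\delta)^8Nn/\Lambda .
$$

Stop after $\lfloor(1+\delta)^8Nn/\Lambda\rfloor$ rounds. A node that has not finished outputs a fixed word. By (5) and (6), such a *timeout* has probability at most $2\delta$. Without a timeout, the outputs equal those of the untruncated simulation in Step 1, which we call the *ideal outputs*.

**Step 5: remove the shared randomness.** Let $\omega$ consist of all the $\omega_i$ and $\Delta_i$. Let $\mathcal F$ be the event that there is a timeout, or that the ideal output of some run violates some block demand. Then

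$$\mathbb P(\mathcal F)\le2\delta+N|\mathcal J|\eta\le3\delta .$$

So $\mathbb P(\mathcal F\mid\omega)\le6\delta$ with probability at least $1/2$ over $\omega$.

For a mean demand $j$, let $\psi_{j,i}(\omega_i)$ be the expected average distortion of the ideal outputs of group $i$, given $\omega_i$. The source has been averaged out, so these variables are independent over $i$. They lie in $[0,\bar h]$ and have mean at most $D_j+\eta$. By Chebyshev's inequality and choice 2, with probability at least $3/4$,

$$\frac1M\sum_{i=1}^M\psi_{j,i}(\omega_i)\le D_j+\eta+\delta\quad\text{for every mean demand }j.$$

Fix an $\omega$ with both properties. We obtain a deterministic pipe code with source length $NL\ge1/\delta$ and rate at least $(\kappa-\delta)/(1+\delta)^8$. Its block demands fail with probability at most $6\delta$. By (1), its mean distortions are at most $D_j+2\delta+\rho(6\delta)$. Letting $\delta\to0$ gives $D\in\mathcal D(\kappa,\mathcal B(R))$.

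Finally, suppose the kernels of some link do not depend on its inputs. Its receiver can then generate the link's outputs from $\omega_i$ without communication. We omit that edge from the choice of constants and from the schedule, so it may have rate zero. This proves Theorem 1(b). ∎

## 5. Proof of Corollary 2

By Theorem 1, it suffices to check that $I_{g(e)}\le C$ for each link. In types 1–3, a link of capacity zero has output independent of its input, so the last clause of Theorem 1 covers it.

1. Let $C_0=\sup\{I(X;Y):\mathbb Ec(X)\le\Gamma\}$. Memorylessness and concavity of mutual information give $I(S;Y^n)\le\sum_tI(X_t;Y_t)\le nC_0$. The coding theorem [15, §7.3] gives $C\ge C_0$.

2. Let the group have order $q$, and let the noise $Z$ have entropy rate $\bar H$. Given $S$, the words $Y^n$ and $Z^n$ determine each other. Hence $I(S;Y^n)\le n\log q-H(Z^n)$, and $I_1\le\log q-\bar H$. This is the capacity without feedback [16]. By stationarity, one block code works in every block.

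3. Let the input alphabet have size $q$, and let the erasure probability be $p$. The erasure pattern is a function of $Y^n$ and is independent of $S$. Hence $I(S;Y^n)\le n(1-p)\log q$. By ergodicity, random block codes achieve every rate below $(1-p)\log q$.

4. Here $g(e)=\infty$. The rate $I_\infty$ is at most Gallager's upper capacity. For indecomposable channels this equals his lower capacity [15, Theorem 4.6.4]. Every smaller rate is achievable uniformly over the initial state [15, Theorem 5.9.2], and is therefore sustainable. ∎

## 6. Proof of Theorem 3

Both "if" statements follow from Theorem 1. Deleting the edges of rate zero can only increase $g(e)$, and $I_g$ is nonincreasing in $g$. It remains to prove necessity. Write $e=(a,b)$ and $g=g(e)$.

### Necessity in (b)

Suppose $R<I_g(W)$. Choose $k$ and a finitely supported random $g$-strategy $S$ of length $k$ with

$$I(S;Y^k)>(k+\lambda)R.$$

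If $g<\infty$, give rate $\lceil\log|\mathcal Y|\rceil$ to each edge on a shortest path from $b$ to $a$, where $\mathcal Y$ is the output alphabet of $W$. Give rate zero to all remaining edges other than $e$.

Node $a$ observes i.i.d. copies $S_1,S_2,\dots$ of $S$. The other nodes observe nothing. Set $\kappa=1/(k+\lambda)$. Node $b$ has one mean demand, with reproduction alphabet $\mathcal Y^k$ and distortion

$$d(s,y)=-\log q(s\mid y),\qquad q(s\mid y)=(1-\alpha)P_{S\mid Y^k}(s\mid y)+\alpha P_S(s).$$

For $0<\alpha<1$, this distortion is bounded on the support of $S$. For small enough $\alpha$,

$$D:=\mathbb E\,d(S,Y^k)\le H(S\mid Y^k)-\log(1-\alpha)<H(S)-R/\kappa.\tag{7}$$

*The link achieves $D$.* For each $i$, node $a$ runs strategy $S_i$ for $k$ steps and then sends $\lambda$ idle inputs. If $g<\infty$, the return path supplies the link's outputs with delay $g$. Node $b$ reproduces $S_i$ by the $k$ corresponding outputs. By stationarity of $Z$, each source letter and its reproduction have the law of $(S,Y^k)$. So $D\in\mathcal D_W$.

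*The pipe does not.* The only edge of positive rate leaving $a$ is $e$. So the output of $b$ is a function of the string $\mathbf B$ sent on $e$, whose length is fixed and at most $nR$. By Gibbs' inequality,

$$
\sum_{i=1}^L\mathbb E\,d(S_i,\hat U_i)\ge\sum_{i=1}^LH(S_i\mid\mathbf B)\ge H(S^L\mid\mathbf B)\ge LH(S)-nR .
$$

Every achievable distortion is thus at least $H(S)-R/\kappa$. By (7), $D\notin\mathcal D_R$.

### Necessity in (a)

Give all other edges rate zero. Let $a$ observe i.i.d. fair bits, let $b$ demand them with vanishing block error, and set $\kappa=R$. The pipe meets this demand. Suppose $W$ does too. We show that every $R'<R$ is sustainable.

Take an $\epsilon$-good $(L,n)$ code, followed by $\lambda$ idle inputs, as an inner code. For a large block length $k$, put $j=\lfloor k/(n+\lambda)\rfloor$. Over an alphabet of size $2^L$, a Hamming ball of radius $2\lfloor\sqrt\epsilon j\rfloor$ in length $j$ has at most $2^{j+2\sqrt\epsilon jL}$ words. Since $L\ge1/\epsilon$, a greedy choice gives an outer code that corrects $\lfloor\sqrt\epsilon j\rfloor$ errors and has at least $2^{jL(1-3\sqrt\epsilon)}$ words.

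For small $\epsilon$ and all large $k$, we can keep $2^{\lfloor kR'\rfloor}$ of these words. Add a uniformly random shift to the outer code, so that each inner message is uniform. By stationarity, the expected number of inner errors is at most $\epsilon j$. By Markov's inequality, outer decoding fails with probability at most $\sqrt\epsilon$.

Fix a shift for which this bound holds, and pad to length $k$ with idle inputs. Stationarity gives the same error probability in every block. Since $\epsilon$ can be arbitrarily small, $R'$ is sustainable. Hence $R\le C(W)$. ∎

### The cycle length matters

Fix an integer $\sigma\ge2$, and let $(A_t)_{t\in\mathbb Z}$ be i.i.d. fair bits. Consider the sliding-window link with input $(X_t',X_t'')\in\{0,1\}^2$ and output $(A_t,O_t)$, where

$$
O_t=\begin{cases}X_t''&\text{if }X_t'=A_{t-\sigma},\\ \star&\text{otherwise.}\end{cases}
$$

Since $A$ is independent of $S$, we have $I(S;Y^n)\le\sum_tH(O_t)$.

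If $g>\sigma$, the input at time $t$ is independent of $A_{t-\sigma}$. Then $\mathbb P(O_t=\star)=1/2$, so $I_g\le3/2$. For $t>\sigma$ the receiver knows $A_{t-\sigma}$. It therefore learns $X_t'$, and it sees $X_t''$ through independent erasures of probability $1/2$. Thus $C=I_g=3/2$.

If $g\le\sigma$, the sender knows $A_{t-\sigma}$ for $t>\sigma$ and can choose $O_t$ freely. Thus $I_g=\log3>3/2$.

By Theorem 3, this link is equivalent to a bit pipe exactly on those edges that lie on no directed cycle of length at most $\sigma$.

## 7. Remarks

**Block lengths.** For expected distortion, [2] asks for good codes at all large $L$, whereas we ask for arbitrarily large $L$. When all demands are mean demands, Theorem 1 holds under either convention.

To see this, take a pipe code of source length $L$ and a large $L'$. Run $\lfloor L'/L\rfloor$ copies in parallel, and reproduce the leftover letters by a constant. This adds at most $\bar hL/L'$ to each distortion, so the two conventions agree for pipes. The slot length grows with $L'$, so Proposition 5 transfers these codes to $\mathcal N$ for all large $L'$. Thus Corollary 2 contains [2, Theorem 2] as stated there. For block demands we claim only the convention of Section 2.

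**Coloured Gaussian noise.** Consider a power-constrained link with additive stationary Gaussian noise whose spectral density is continuous and positive. Cover and Pombra's results [17] give $I_\infty=C$ and $I_1\le C+\tfrac12$. By Theorem 1, separation holds exactly for acyclic networks of such links. On any graph, pipes with an extra half bit per channel use achieve everything the links achieve. Our cost constraint applies to every input block; the Gaussian result in [2] instead constrains expected power.

**Scope.** Theorem 3 characterizes equivalence over all environments. Separation may still hold in a particular environment when $C<I_{g(e)}$. We make no claim about a fixed nonzero block-error probability.
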